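# A short proof of Croydon's modulus of continuity for local times on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon proved that, under a volume growth condition, the rescaled local times of a random walk on a finite weighted graph have modulus of continuity $\sqrt{s(1+\log(1/s))}$ in the rescaled resistance metric, uniformly over the graphs. We give a short proof that uses one supermartingale and one extremal pair of vertices. It needs no excursion decomposition, return-time estimate, chaining or Garsia lemma. It gives an explicit tail bound, and it also recovers both of Croydon's two-point concentration estimates.

## 1. Introduction

### Notation

Let $G$ be a finite connected graph with vertex set $V$, $|V|\ge2$, and symmetric weights $\mu_{xy}\ge 0$ that are positive exactly on the edges. Put $\mu_x=\sum_y\mu_{xy}$ and $m=\sum_x\mu_x$. The discrete-time random walk $(X_t)$ has transition matrix $P(x,y)=\mu_{xy}/\mu_x$, and $\mathbf P_z$ is its law when $X_0=z$. The Dirichlet form is
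$$
\mathcal E(f,g)=\tfrac12\sum_{x,y}\mu_{xy}(f(x)-f(y))(g(x)-g(y))=\sum_x\mu_x f(x)\,(g-Pg)(x).
$$
The effective resistance is given by $R(x,x)=0$ and, for $x\neq y$,
$$
R(x,y)^{-1}=\min\{\mathcal E(f,f): f(x)=1,\ f(y)=0\}.
$$
Let $r$ and $r_0$ be the largest and smallest values of $R(x,y)$ over $x\ne y$. We normalise the measure, the metric and the local times by
$$
\pi_x=\frac{\mu_x}{m},\qquad d(x,y)=\frac{R(x,y)}r,\qquad \ell_t(x)=\frac1{r\mu_x}\sum_{j=0}^{t-1}\mathbf 1_{\{X_j=x\}}.
$$
Thus $d\le1$ and
$$
\sum_x\pi_x\ell_t(x)=\frac t{mr}. \tag{1}
$$
Write $B(x,s)=\{y:d(x,y)<s\}$. Let $\omega(s)=\sqrt{s\log(e/s)}$, which increases on $[0,1]$ from $\omega(0)=0$ to $\omega(1)=1$. The quantity to be bounded is
$$
H_T=\max_{0\le t\le Tmr}\ \max_{x\ne y}\ \frac{|\ell_t(x)-\ell_t(y)|}{\omega(d(x,y))}.
$$

### Previous results

A family of graphs has *uniform volume growth with volume doubling* (UVD) if there are constants $c_1,c_2,c_3\in(0,\infty)$ and a non-decreasing $v:\mathbb R_+\to\mathbb R_+$ with $v(2\rho)\le c_3v(\rho)$ for all $\rho$, such that every graph in the family satisfies
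$$
m\le c_2v(r),\qquad \mu\{y:R(x,y)<\rho\}\ge c_1v(\rho)\quad(x\in V,\ r_0\le\rho\le r).
$$

**Theorem A** (Croydon [4, Theorem 1.4]). *If a family $\mathcal G$ satisfies UVD, then for every $T>0$,*
$$
\lim_{\lambda\to\infty}\ \sup_{G\in\mathcal G}\ \max_{z\in V(G)}\mathbf P_z(H_T\ge\lambda)=0.
$$

Earlier, Kahn, Kim, Lovász and Vu [9, Lemma 5.2] had proved a one-sided Gaussian bound for the difference of two local times, evaluated at an inverse local time.

Croydon's proof first estimates the tail and Laplace transform of return times. It then uses excursions to prove two concentration inequalities [4, Theorem 1.1]: an exponential one for local times and a Gaussian one for truncated local times. Finally it proves a discrete Garsia lemma by chaining and applies it twice. The first application gives a weaker modulus, which is used to bound the largest local time. The second gives the modulus $\omega$.

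Later work extends equicontinuity to other settings. Croydon, Hambly and Kumagai [5, Section 2.3] treat continuous time, using an exponential estimate of Blumenthal and Getoor followed by Garsia's argument. Noda [11, 12] replaces UVD by a weaker metric-entropy condition, and in discrete time builds on the estimates of [4]. I know of no proof of Theorem A simpler than the original.

### What is new

The main contribution is a shorter proof. It yields the following quantitative form of Theorem A.

**Theorem 1.** *Suppose that, for some $\kappa\in(0,1]$ and $\alpha\ge0$,*
$$
\pi(B(x,s))\ge\kappa s^\alpha\qquad(x\in V,\ 0<s\le1). \tag{2}
$$
*Then for all $z\in V$ and $T,\lambda>0$,*
$$
\mathbf P_z(H_T\ge\lambda)\le C\exp\Big(-\frac{\lambda^2}{64(T+\lambda)}\Big),\qquad C=4\kappa^{-2}100^{2\alpha}.
$$

There are three simplifications.

1. A supermartingale built from the voltage between two vertices replaces the excursion calculations.
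2. Looking at the pair of vertices that maximises the ratio of increment to modulus replaces Garsia's lemma.
3. By (1), the estimate for truncated local times itself shows that the truncation level is not reached. The return-time estimates, the exponential inequality and the preliminary weaker modulus are therefore unnecessary.

Several ingredients are old. The supermartingale is a variant of the Donsker–Varadhan martingale [6]; see [3] for an account. Truncating the local times is Barlow's idea [1], also used in [4]. The sum $\Gamma$ in Step 2 is the Garsia–Rodemich–Rumsey functional [7], applied to local times by Getoor and Kesten [8]. Choosing points that maximise a Hölder quotient is a familiar device in regularity theory; see for example [13].

We quote two textbook facts. The first is that $R$ is a metric [2, Proposition 4.25]. The second is the maximal inequality: a non-negative supermartingale satisfies $\mathbf P(M_t\ge w\text{ for some }t)\le \mathbf E M_0/w$ for $w>0$ [10].

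## 2. The proof

Fix a starting vertex $z$ and a level $A>0$. Define
$$
D(x,y)=\max_{t\ge0}\big|A\wedge\ell_t(x)-A\wedge\ell_t(y)\big|,\qquad K=\max_{x\ne y}\frac{D(x,y)}{\omega(d(x,y))}.
$$
The maximum over $t$ exists because $A\wedge\ell_t(x)$ takes only finitely many values. The random function $D$ is symmetric, is bounded by $A$, and satisfies the triangle inequality.

### Step 1. Two vertices

We show that on any graph, for $x\ne y$ and $\delta>0$,
$$
\mathbf P_z\big(D(x,y)\ge\delta\big)\le3\exp\Big(-\frac{\delta^2}{4A\,d(x,y)}\Big). \tag{3}
$$

Let $h$ attain the minimum defining $R(x,y)$. We may take $0\le h\le1$, since clipping to $[0,1]$ does not increase the energy. Minimality gives $Ph=h$ off $\{x,y\}$. The identities $\mathcal E(h,h)=1/R(x,y)$ and $\mathcal E(1,h)=0$ then determine $Ph-h$ at $x$ and $y$:
$$
Ph-h=\frac1{R(x,y)}\Big(\frac{\mathbf 1_y}{\mu_y}-\frac{\mathbf 1_x}{\mu_x}\Big).
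$$
For $q>0$ put $u=1+qh$. Since $u(x)=1+q$ and $u(y)=1$,
$$
Pu=(1+g)u\le e^gu,\qquad\text{where}\quad g=\frac q{R(x,y)}\Big(\frac{\mathbf 1_y}{\mu_y}-\frac{\mathbf 1_x}{(1+q)\mu_x}\Big).
$$
By the Markov property,
$$
M_t=u(X_t)\,e^{-\sum_{j<t}g(X_j)}
=u(X_t)\exp\Big\{\frac q{d(x,y)}\Big(\frac{\ell_t(x)}{1+q}-\ell_t(y)\Big)\Big\} \tag{4}
$$
is therefore a positive supermartingale, and $M_0\le1+q$.

To prove (3) we may assume $\delta\le A$. Take $q=\delta/(2A)\le\frac12$. If $A\wedge\ell_t(x)-A\wedge\ell_t(y)\ge\delta$ for some $t$, then $\ell_t(y)\le A-\delta$ and $\ell_t(x)\ge\ell_t(y)+\delta$. Hence
$$
\frac{\ell_t(x)}{1+q}-\ell_t(y)\ \ge\ \frac{\delta-q(A-\delta)}{1+q}\ =\ \delta\,\frac{1/2+q}{1+q}\ \ge\ \frac\delta2 .
$$
As $u\ge1$, this forces $M_t\ge e^{\delta^2/(4A\,d(x,y))}$. By the maximal inequality, the probability that this ever happens is at most $\frac32e^{-\delta^2/(4A\,d(x,y))}$. Exchanging $x$ and $y$ and adding gives (3).

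### Step 2. The extremal pair

We show that under (2), for $\lambda>0$,
$$
\mathbf P_z(K\ge\lambda)\le Ce^{-\beta},\qquad\text{where}\quad\beta=\frac{\lambda^2}{64A}. \tag{5}
$$
We may assume $\beta\ge2\alpha$, since otherwise $Ce^{-\beta}>1$. Put
$$
Y_{xy}=\exp\Big(\frac{D(x,y)^2}{8A\,d(x,y)}\Big),\qquad\Gamma=\sum_{x\ne y}\pi_x\pi_yY_{xy}.
$$
By (3), $\mathbf E_zY_{xy}\le1+\int_1^\infty3w^{-2}\,dw=4$. So $\mathbf E_z\Gamma\le4$.

Now fix a path of the walk on which $K\ge\lambda$. Let $(a,b)$ attain the maximum defining $K$, and put $s=d(a,b)$. Since $\log(e/s)\ge1$ and $\log100<5$, we have $\omega(s/100)^2\le\frac6{100}\omega(s)^2$. In particular, $\omega(s/100)\le\omega(s)/4$.

For every $x\in B(a,s/100)$ and $y\in B(b,s/100)$, the triangle inequalities for $d$ and $D$ give $0<d(x,y)\le2s$ and
$$
D(x,y)\ \ge\ D(a,b)-D(a,x)-D(b,y)\ \ge\ K\omega(s)-2K\omega(s/100)\ \ge\ \frac{\lambda\,\omega(s)}2 .
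$$
All these pairs therefore satisfy $Y_{xy}\ge\exp\big(\lambda^2\omega(s)^2/(64As)\big)=(e/s)^\beta$. Summing over them and using (2),
$$
\Gamma\ \ge\ \kappa^2(s/100)^{2\alpha}(e/s)^\beta\ \ge\ \kappa^2100^{-2\alpha}e^\beta,
$$
because $s\le1$ and $\beta\ge2\alpha$. The right-hand side does not depend on the path, so Markov's inequality for $\Gamma$ gives (5).

### Step 3. The truncation level is not reached

Choose $A=T+\lambda$ and suppose that $K<\lambda$. Let $t\le Tmr$. By (1), some vertex $y$ has $\ell_t(y)\le T$. Since $\omega\le1$, every vertex $x$ satisfies
$$
A\wedge\ell_t(x)\ \le\ \ell_t(y)+D(x,y)\ \le\ T+K\ <\ A.
$$
Thus $A\wedge\ell_t=\ell_t$ on $V$ for all $t\le Tmr$, and so $H_T\le K<\lambda$.

We have shown that $\{H_T\ge\lambda\}\subseteq\{K\ge\lambda\}$. Theorem 1 now follows from (5). ∎

### Proof of Theorem A

It suffices to check that UVD implies (2) with the same $\kappa$ and $\alpha$ for the whole family.

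For $0<\rho\le r_0$, the open resistance ball of radius $\rho$ about $x$ is $\{x\}$. Since $v$ is non-decreasing, the lower volume bound in UVD thus holds for all $0<\rho\le r$.

Next, $v(r)\ge m/c_2>0$, so $c_3\ge1$. Put $\alpha=\log_2c_3$. For $0<s\le1$, doubling $\lceil\log_2(1/s)\rceil$ times gives $v(r)\le c_3s^{-\alpha}v(sr)$. Hence
$$
\pi(B(x,s))\ \ge\ \frac{c_1v(sr)}{c_2v(r)}\ \ge\ \frac{c_1}{c_2c_3}\,s^\alpha .
$$
This is (2) with $\kappa=c_1/(c_2c_3)$, and the case $s=1$ shows that $\kappa\le1$. The bound in Theorem 1 is therefore uniform in $G$ and $z$, and it tends to $0$ as $\lambda\to\infty$. ∎

## 3. The two-point estimates

The other main result of [4], its Theorem 1.1, needs no volume condition. It bounds the probability in (a) below by $c\,e^{-c'\lambda}$, with $c$ depending only on $T$ and $c'$ universal. It bounds the probability in (b) by $2e^{1/2-\lambda^2/(8A)}$ for $A\ge1$. Since $3<2e^{1/2}$, the next theorem contains both statements and doubles the exponent in the second.

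**Theorem 2.** *On every finite connected weighted graph, for all vertices $x\ne y$ and $z$, and all $T,A,\lambda>0$:*

*(a)* $\displaystyle\ \mathbf P_z\Big(\max_{0\le t\le Tmr}|\ell_t(x)-\ell_t(y)|\ge\lambda\sqrt{d(x,y)}\Big)\le7e^{T/2-\lambda/4}$;

*(b)* $\displaystyle\ \mathbf P_z\Big(\max_{t\ge0}|A\wedge\ell_t(x)-A\wedge\ell_t(y)|\ge\lambda\sqrt{d(x,y)}\Big)\le3e^{-\lambda^2/(4A)}$.

*Proof.* Part (b) is (3) with $\delta=\lambda\sqrt{d(x,y)}$.

For (a), let $n=\lfloor Tmr\rfloor$. For any vertex $w\ne x$, the supermartingale (4) for the pair $(x,w)$ with $q=1$ gives
$$
\mathbf E_z\exp\Big(\frac{\ell_n(x)/2-\ell_n(w)}{d(x,w)}\Big)\le2.
$$
Since $d\le1$, Jensen's inequality yields $\mathbf E_ze^{\ell_n(x)/2-\ell_n(w)}\le2$. This also holds trivially for $w=x$. Averaging over $w$ with weights $\pi_w$, and using convexity and (1), we obtain
$$
\mathbf E_ze^{\ell_n(x)/2-T}\le2 .
$$
With $A=2T+\lambda$, it follows that $\mathbf P_z(\ell_n(x)>A)\le2e^{-\lambda/2}$, and likewise for $y$. Outside these two events, neither local time is truncated up to time $n$. By (b), the probability in (a) is therefore at most
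$$
4e^{-\lambda/2}+3\exp\Big(-\frac{\lambda^2}{4(2T+\lambda)}\Big)\ \le\ 7e^{T/2-\lambda/4},
$$
where we used $\lambda^2/(2T+\lambda)\ge\lambda-2T$. ∎

## References

[1] M. T. Barlow, *Continuity of local times for Lévy processes*, Z. Wahrsch. Verw. Gebiete 69 (1985), 23–35.

[2] M. T. Barlow, *Diffusions on fractals*, in Lectures on Probability Theory and Statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1–121.

[3] R. Cerf, *A martingale minimax exponential inequality for Markov chains*, arXiv:2211.04856.

[4] D. A. Croydon, *Moduli of continuity of local times of random walks on graphs in terms of the resistance metric*, Trans. London Math. Soc. 2 (2015), 57–79; arXiv:1405.2765. Theorem numbers refer to the arXiv version.

[5] D. A. Croydon, B. M. Hambly and T. Kumagai, *Time-changes of stochastic processes associated with resistance forms*, arXiv:1609.02120.

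[6] M. D. Donsker and S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time, I*, Comm. Pure Appl. Math. 28 (1975), 1–47.

[7] A. M. Garsia, E. Rodemich and H. Rumsey, Jr., *A real variable lemma and the continuity of paths of some Gaussian processes*, Indiana Univ. Math. J. 20 (1970/71), 565–578.

[8] R. K. Getoor and H. Kesten, *Continuity of local times for Markov processes*, Compositio Math. 24 (1972), 277–303.

[9] J. Kahn, J. H. Kim, L. Lovász and V. H. Vu, *The cover time, the blanket time, and the Matthews bound*, FOCS 2000; arXiv:math/0005121.

[10] J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975, Chapter II.

[11] R. Noda, *Convergence of local times of stochastic processes associated with resistance forms*, arXiv:2305.13224.

[12] R. Noda, *Scaling limits of discrete-time Markov chains and their local times on electrical networks*, arXiv:2405.01871.

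[13] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.
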